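\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Teff}{T_{\mathrm{eff}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Shot Noise and the Generalized Gibbs Ensemble of a Coherently Split Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The ensemble that describes an isolated quantum system after a sudden change is known exactly for very few interacting models. For a coherently split one-dimensional Bose gas, the effective temperature $k_B\Teff=g\rho/2$ of the pre-thermalized state and its generalized Gibbs ensemble have been derived in the harmonic approximation. We determine the conserved quantities of the split gas in the full Lieb-Liniger model. For every repulsive interaction and every initial state, the effect of the splitting noise on the mean rapidity distribution is reproduced exactly by a classical Brownian phase that carries the energy $g\rho/2$ per mode. For a condensate with thermal phase fluctuations we obtain this distribution, which specifies the generalized Gibbs ensemble, in closed form at all couplings and temperatures. We prove that it is self-averaging and that the conserved quantities of the two halves remain correlated at all times.
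\end{abstract}

\maketitle

An isolated quantum system with many conservation laws need not reach thermal equilibrium. It can settle into a long-lived \emph{pre-thermalized} state \cite{Berges}, and if it is integrable it is expected to end in a generalized Gibbs ensemble (GGE) \cite{Rigol}. The GGE is fixed by the values that all conserved quantities take in the initial state. For interacting systems these values are rarely known, least of all when the initial state is mixed, as it is in experiments. Here we compute them for a coherently split one-dimensional (1d) Bose gas, with no expansion in the interaction strength.

The split gas is a standard setting for these questions. Gring \emph{et al.}~\cite{Gring} observed that the interference fringes of its two halves acquire thermal-like statistics, with a temperature
\begin{equation}
k_B\Teff=g\rho/2
\label{Teff}
\end{equation}
that is set by the shot noise of the splitting and does not depend on the initial temperature $T$. Here $g$ is the 1d interaction strength and $\rho$ is the density of each half. They conjectured a GGE description, and a GGE of phonon occupations was later observed \cite{Langen}. Both Eq.~(\ref{Teff}) and this ensemble belong to the harmonic Luttinger liquid theory \cite{Kitagawa}. Phonon interactions have been included in self-consistent and classical-field approximations \cite{Burkov,Stimming,Huber}, and the microscopic problem has been solved for a few atoms \cite{Kaminishi}.

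The microscopic model is the Lieb-Liniger gas \cite{LL}. Its conserved quantities are the rapidities, whose distribution can be measured \cite{Wilson,Dubois}. The closest exact result is that of De~Nardis \emph{et al.}~\cite{DeNardis}, who found this distribution after interactions are switched on in an ideal condensate at zero temperature (see also \cite{Bucciantini}). Their method requires the overlaps with all eigenstates, which are available only for special initial states. General states have been treated in the classical limit \cite{DelVecchio}, and quasi-local conserved operators have been constructed to first order in the inverse coupling \cite{Palmai}. The related theory of atom losses \cite{BDD} assumes slow losses, whereas splitting removes half of the atoms at once. Our method needs no overlaps and applies at any coupling.

We start from a parent gas confined to $0\le x\le L$. An instantaneous, balanced beam splitter divides it into two halves, each of which then evolves with
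\begin{equation}
H=\frac{\hbar^2}{2m}\int dx\,\big(\partial_x\psi^\dagger\partial_x\psi+c\,\psi^\dagger\psi^\dagger\psi\psi\big),
\end{equation}
where $c=mg/\hbar^2>0$. We work on the infinite line, so the rapidities $k_j$ are the asymptotic wave numbers after a 1d expansion. Their mean distribution is $F(k)=\av{\sum_j\delta(k-k_j)}$, and the bulk distribution is $f=\lim_{L\to\infty}F/L$. We probe it through the conserved operators
\begin{equation}
\Pi_c(z,p)=\prod_j\Big(1+\frac{ipc}{z-k_j}\Big),\quad G(z)=\sum_j\frac1{z-k_j},
\end{equation}
with $\im z>0$. The derivative of $\Pi_c$ at $p=0$ is $icG$, and $\av{G}$ determines $F$.

These operators will be compared with a classical scattering problem. For a bounded function $\beta(x)$ supported in $[0,L]$, let
\begin{equation}
u'=\bar\beta v,\quad v'=izv+\beta u,\quad u(0)=1,\ v(0)=0,
\label{ZS}
\end{equation}
and $a(z;\beta)=u(L)$. This is the Dirac, or Zakharov-Shabat, equation, and $1/a$ is its transmission amplitude. Since $(|u|^2-|v|^2)'=2\im z\,|v|^2$, we have $|u|\ge1$ and $|v/u|<1$ for $\im z\ge0$. Hence $\ln a=\int\bar\beta\,(v/u)\,dx$ is well defined. By a \emph{Brownian phase of rate} $D$ we mean a Wiener process whose increment over a distance $\ell$ has variance $D\ell$. In a gas of density $n$ it stores the energy $\hbar^2nD/2m$ per mode.

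Our central result is an exact identity. In any coherent state $|\alpha\rangle$, with $\alpha(x)$ bounded and supported in $[0,L]$,
\begin{equation}
\av{\alpha|\Pi_c(z,p)|\alpha}=\E\,\Big[a\big(z-\tfrac{ic}2;\sqrt c\,\alpha e^{i\theta}\big)^p\Big],
\label{main}
\end{equation}
where $\theta$ is a Brownian phase of rate $c$ and $\E$ averages over it. This holds for all $c>0$, $\im z\ge c/2$ and complex $p$. The proofs of this and the following results are in the supporting material (SM). All quantum effects in Eq.~(\ref{main}) reduce to a classical phase noise and a shift of $z$.

Splitting turns $|\alpha\rangle$ into $|\alpha/\sqrt2\rangle\otimes|\alpha/\sqrt2\rangle$. With $\beta=\sqrt{c/2}\,\alpha$, the two halves $r=1,2$ therefore obey
\begin{equation}
\Big\langle\prod_{r}\Pi^{(r)}_c(z_r,p_r)\Big\rangle
=\E\prod_{r}a\big(z_r-\tfrac{ic}2;\beta e^{i\theta_r}\big)^{p_r},
\label{pair}
\end{equation}
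where $\theta_1$ and $\theta_2$ are independent Brownian phases of rate $c$. The halves are represented by two classical fields whose relative phase is $\theta_1-\theta_2$, whatever the parent field may be. The energy per mode in this noise is $\hbar^2\rho c/2m=g\rho/2$. At weak coupling, dephasing shares that energy between phase and density, which gives Eq.~(\ref{Teff}). Equation~(\ref{pair}) shows that, for the conserved quantities, the strength of the noise receives \emph{no correction} at any coupling.

This result is not restricted to classical parent states. Take any parent state with finite mean atom number, for instance an exact thermal state of the interacting gas. Define a \emph{dual gas} by leaving the parent unsplit, imprinting on it a Brownian phase of rate $c/2$, and setting its coupling to $c/2$. Then
\begin{equation}
\Lambda_{c/4}*F_{\mathrm{half}}=\tfrac12F_{\mathrm{dual}},
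\label{dual}
\end{equation}
where $\Lambda_b(k)=b/[\pi(k^2+b^2)]$ and $*$ denotes convolution. The convolution is injective, so Eq.~(\ref{dual}) determines $F_{\mathrm{half}}$. The dual gas has density $2\rho$, and the imprint again carries $g\rho/2$ per mode. Equation~(\ref{dual}) is the non-perturbative form of the statement that splitting adds this energy \emph{independently of the initial state}. The SM also expresses $\av G$ as an explicit series in the correlation functions of the parent.

For a mixture of coherent states, the derivative of Eq.~(\ref{main}) at $p=0$ gives a simple rule for each half,
\begin{equation}
\pi c\,(\Lambda_{c/2}*F)(k)=\E\ln\big|a(k;\beta e^{i\theta})\big|,
\label{lyap}
\end{equation}
where $\E$ now also averages over $\alpha$. Per unit length, the right side tends to an inverse localization length. The classical transfer-matrix method \cite{DelVecchio} thus becomes exact for the quantum gas once the phase noise and the Lorentzian are included.

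We now solve the case of a condensate with thermal phase fluctuations. The parent is the mixture of coherent states $\alpha=\sqrt{2\rho}\,e^{i\varphi}$ on $[0,L]$, where $\varphi$ is a Brownian phase of rate
\begin{equation}
D=\frac{mk_BT}{2\hbar^2\rho}=c\,\frac{T}{4\Teff}.
\end{equation}
This is the usual phase-only description of a quasi-condensate \cite{Petrov}. The thermal and quantum phases in Eq.~(\ref{main}) add up to a single Brownian phase of rate $c+D$. For all $c>0$ and $D\ge0$ we find
\begin{equation}
\begin{gathered}
f(k)=\frac1\pi\sqrt{\frac\rho c}\;\re R(k),\qquad
R(z)=\frac{I_{\nu}(\eta)}{I_{\nu-1}(\eta)},\\
\nu=\frac{D-2iz}{c+D},\qquad \eta=\frac{4\sqrt{c\rho}}{c+D},
\end{gathered}
\label{f}
\end{equation}
where $I_\nu$ is the modified Bessel function. The classical localization problem that appears here also describes Peierls chains with phase fluctuations, where it was solved by Bartosch and Kopietz \cite{Bartosch}.

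The distribution is \emph{self-averaging}: in a single realization, $L^{-1}\sum_j\delta(k-k_j)$ converges weakly to $f$, in probability. The split gas therefore selects one Bethe-ansatz macrostate, the same in both halves. The standard thermodynamic relations \cite{YY} give its hole density $f_h$ and its GGE, proportional to $\exp[-\sum_jW(k_j)]$:
\begin{equation}
\begin{gathered}
f_h(k)=\frac1{2\pi}+\frac1\pi\sqrt{\frac\rho c}\,\re\big[R(k+ic)-R(k)\big],\\
W=\ln(f_h/f)+\Lambda_c*\ln(1+f/f_h).
\end{gathered}
\label{gge}
\end{equation}

Known results provide checks. At $T=0$, Eq.~(\ref{f}) reduces to the solution of Ref.~\cite{DeNardis}, which was obtained on a ring by a different method (SM). For $c\to\infty$ it becomes $\rho\Lambda_{2\rho+D/2}$, in agreement with Ref.~\cite{Kormos} at $D=0$. For $c\to0$ at fixed $\rho$ and $D$ it becomes the initial momentum distribution $\rho\Lambda_{D/2}$.

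To connect with the observed temperature, we take $c,D\ll\Delta=\sqrt{c\rho}$. A rapidity $k>2\Delta$ then describes a Bogoliubov excitation of wave number $q=\sqrt{k^2-4\Delta^2}$ and energy $\epsilon_q=\hbar^2qk/2m$, whose occupation is given by $n_q\,dq/2\pi=f\,dk$ \cite{Review}. At fixed $k/\Delta$, the leading order of Eq.~(\ref{f}) is
\begin{equation}
\epsilon_qn_q=\frac{k_BT}4+\frac{g\rho}2\,s^2,\qquad s=\frac{k-q}{2\Delta}.
\label{weak}
\end{equation}
For phonons $s\to1$, so the GGE of each half looks thermal at $T_\infty=\Teff+T/4$. If the halves relax to independent GGEs, the fringe statistics must move from $\Teff$ to $T_\infty$. The observed independence of $T$ thus reflects correlations \emph{between} the halves.

Some of these correlations never decay. Let $Q_h=\sum_jh(k_j)$, where $h$ is real and $h,h'$ are bounded and continuous. At every coupling and at all times,
\begin{equation}
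\liminf_{L\to\infty}\frac{\mathrm{Cov}\big(Q_h^{(1)},Q_h^{(2)}\big)}{L}\ge D\Big(\int f\,h'\,dk\Big)^2 .
\label{cov}
\end{equation}
For $T>0$ the conserved quantities keep an extensive memory of the common origin of the two gases. This memory lies in their fluctuations, and it is compatible with the decay of all local correlations between the halves.

We note the limits of these results. The splitting is taken to be instantaneous. Equation~(\ref{dual}) holds for any parent, but the closed form (\ref{f}) refers to the phase-fluctuating condensate. That state has Poissonian density noise, and classical equipartition gives it an infinite kinetic energy, so it does not describe the high-momentum tail of a real gas. We determine the GGE, but we do not prove that local observables relax to it.

In summary, the energy $g\rho/2$ per mode that underlies pre-thermalization is an exact property of the splitting noise in the Lieb-Liniger model. For a phase-fluctuating condensate it combines with the thermal noise to give the GGE in closed form, from weak coupling to the hard-core limit. This prediction can be tested by splitting a gas and letting one half expand in 1d.

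The lifetime of the pre-thermalized state is not determined here. Equation~(\ref{pair}) gives the exact cross-covariance of the two rapidity distributions, which is the initial condition that a hydrodynamic theory of its decay requires.

\bigskip
\begin{center}\textbf{Supporting material}\end{center}

\emph{Known input.} We use two facts. First, for $c>0$ the Bethe states on the line are complete \cite{HO}. A bounded symmetric function of the rapidities therefore defines a conserved, bounded operator on each $N$-atom sector. Second, for $\im z>0$ the normally ordered version of $a(z;\sqrt c\,\psi)$ on the whole line,
\begin{equation}
\begin{split}
A(z)=\sum_{n\ge0}c^n&\int_{y_1<x_1<\dots<y_n<x_n}\!\!\!d^nx\,d^ny\;e^{iz\sum_l(x_l-y_l)}\\
&\times\psi^\dagger(x_1)\cdots\psi^\dagger(x_n)\,\psi(y_1)\cdots\psi(y_n),
\end{split}
\end{equation}
acts on Bethe states as $\prod_j[1+ic/(z-k_j)]$ \cite{Sklyanin,Thacker,KBI}.

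\emph{Proof of Eq.~(\ref{main}) for integer $p\ge1$.} With $z_l=z+ic(p-l)$, the eigenvalues telescope and
\begin{equation}
\Pi_c(z,p)=A(z_1)\cdots A(z_p).
\end{equation}
This is the fusion procedure \cite{KRS}. Fused transfer matrices have been used to fix the GGE of spin chains \cite{Ilievski}, and we follow that idea.

Let $U_l(x)$ and $V_l(x)$ be the normally ordered versions of $u(x)$ and $v(x)$ at the spectral parameter $z_l$, integrated from $-\infty$. For $S\subset\{1,\dots,p\}$, let $w_S(x)$ be the expectation in $|\alpha\rangle$ of the product whose $l$th factor is $V_l$ if $l\in S$ and $U_l$ otherwise. We need $w_\emptyset(\infty)$.

Each factor is a series of ordered integrals in which $\psi$ and $\psi^\dagger$ alternate, starting with $\psi$ at the smallest position. The field at the largest position is a $\psi$ in $V_l$ and a $\psi^\dagger$ in $U_l$. By Wick's theorem, each field is either replaced by $\alpha$ or $\bar\alpha$, or belongs to a contraction of a $\psi$ in factor $l$ with a $\psi^\dagger$ in a factor $l'>l$. Sorting the terms by the event at the largest position gives
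\begin{equation}
\begin{split}
w_S'={}&i\sum_{l\in S}z_l\,w_S+c\!\!\sum_{l\in S,\;l'\notin S,\;l<l'}\!\!w_{(S\setminus l)\cup l'}\\
&+\sqrt c\,\alpha\sum_{l\in S}w_{S\setminus l}+\sqrt c\,\bar\alpha\sum_{l\notin S}w_{S\cup l},
\end{split}
\label{wick}
\end{equation}
with $w_S=\delta_{S,\emptyset}$ for $x\le0$.

If $|S|=n$, the number of terms in the contraction sum is $\sum_{l\in S}(p-l)-n(n-1)/2$, while $i\sum_{l\in S}z_l=izn-c\sum_{l\in S}(p-l)$. The dependence on $S$ cancels. The unique solution is therefore $w_S=w_{|S|}$, where
\begin{equation}
\begin{gathered}
w_n'=d_nw_n+\sqrt c\,\big[n\alpha\,w_{n-1}+(p-n)\bar\alpha\,w_{n+1}\big],\\
d_n=izn-c\,n(n-1)/2,\qquad w_n(0)=\delta_{n0}.
\end{gathered}
\label{hier}
\end{equation}
In particular, $w_0$ is constant for $x\ge L$.

On the classical side, take $\beta=\sqrt c\,\alpha e^{i\theta}$ and the spectral parameter $z-ic/2$ in Eq.~(\ref{ZS}). Put $\tilde v=e^{-i\theta}v$. Then $u'=\sqrt c\,\bar\alpha\tilde v$ and, in the Stratonovich sense,
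\begin{equation}
d\tilde v=\big[(iz+c/2)\tilde v+\sqrt c\,\alpha u\big]dx-i\tilde v\circ d\theta .
\end{equation}
By It\^o's formula, the noise contributes the rate $-cn^2/2$ to $\E[u^{p-n}\tilde v^n]$. Since $(iz+c/2)n-cn^2/2=d_n$, these moments also solve Eq.~(\ref{hier}). The case $n=0$, $x=L$ is Eq.~(\ref{main}).

\emph{Complex $p$.} Replace $(\alpha,\bar\alpha)$ by $(t\alpha,t\bar\alpha)$. On the $N$-atom sector, $\Pi_c$ is a polynomial in $p$ with norm at most $(1+|p|c/\im z)^N$. The left side of Eq.~(\ref{main}) is thus entire in $t$, and its Taylor coefficients are polynomials in $p$.

On the right side, $a$ is entire in $t$ and $|a|\le\exp(|t|\sqrt c\int|\alpha|)$ for every $\theta$. For real $t$ we have $|a|\ge1$. By Cauchy's estimate, $|a|\ge1/2$ in a complex neighborhood of $[0,1]$ that does not depend on $\theta$, and there $\ln a$ is analytic and uniformly bounded. Hence $\E\,a^p$ is analytic in this neighborhood. Its Taylor coefficients at $t=0$ are polynomials in $p$, because $\ln a=O(t^2)$.

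The two sets of polynomials agree at all positive integers, so they coincide. Continuation to $t=1$ proves Eq.~(\ref{main}). Its derivative at $p=0$ is
\begin{equation}
ic\av{\alpha|G(z)|\alpha}=\E\ln a\big(z-\tfrac{ic}2;\sqrt c\,\alpha e^{i\theta}\big).
\label{G}
\end{equation}
The real part at $z=k+ic/2$ gives Eq.~(\ref{lyap}).

\emph{Arbitrary parent states.} For a coherent parent, apply Eq.~(\ref{G}) twice. One half has coupling $c$ and field $\alpha/\sqrt2$, which gives $\beta=\sqrt{c/2}\,\alpha$ and a phase of rate $c$. The dual gas has coupling $c/2$ and field $\alpha$, which gives the same $\beta$. Its imprinted and quantum phases have the total rate $c/2+c/2$. The classical problems coincide, and so
\begin{equation}
\av{G(z+ic/4)}_{\mathrm{half}}=\tfrac12\av{G(z)}_{\mathrm{dual}}
\label{Gdual}
\end{equation}
for $\im z\ge c/4$. By analyticity this holds for $\im z>0$.

Each side is the expectation, in the parent state, of a number-conserving operator with norm at most $N/\im z$ on the $N$-atom sector. Scaling $\alpha$ separates the sectors. By polarization, the expectations in the states $\alpha^{\otimes N}$ determine such an operator on $N$ bosons in $[0,L]$. Equation~(\ref{Gdual}) therefore holds for every parent with $\av N<\infty$. Its imaginary part on the real axis is Eq.~(\ref{dual}).

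The term linear in $p$ of the iterated Eq.~(\ref{hier}) expresses $ic\av G$ as a sum over \emph{excursions}. These are paths $n(x)$ with steps $\pm1$ that leave $0$ once and return once. Their weights are as follows:
\begin{itemize}
\item a step up to level $n$ has weight $n\sqrt c\,\alpha(x)$;
\item a step down to level $n\ge1$ has weight $-n\sqrt c\,\bar\alpha(x)$;
\item the final step to $0$ has weight $\sqrt c\,\bar\alpha(x)$;
\item a stay of length $\ell$ at level $n$ has weight $e^{d_n\ell}$.
\end{itemize}
The positions of the steps are integrated over. Replacing $\alpha$ by $\psi$ gives the normally ordered form of $icG$. For one half of a split gas, a term with $2M$ steps is evaluated with $2^{-M}$ times the $M$-body density matrix of the parent. The sum is finite at fixed atom number.

\emph{Proof of Eq.~(\ref{f}).} In Eq.~(\ref{G}) the potential is now $\Delta e^{i\vartheta}$, where $\vartheta=\theta+\varphi$ has rate $c+D$. The variable $\zeta=e^{-i\vartheta}v/u$ satisfies $|\zeta|<1$, $\ln a=\Delta\int_0^L\zeta\,dx$, and
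\begin{equation}
d\zeta=\big[(iz+c/2)\zeta+\Delta(1-\zeta^2)\big]dx-i\zeta\circ d\vartheta .
\end{equation}
Its moments $M_n=\E\,\zeta^n$ obey
\begin{equation}
M_n'=n\Delta\Big[M_{n-1}-M_{n+1}-\frac{2(n+\nu-1)}{\eta}M_n\Big].
\end{equation}
Average over $0\le x\le L$. Since $|M_n|\le1$, the left side tends to zero as $L\to\infty$. Every limit point of the averaged moments is thus a bounded solution of the Bessel recurrence, with $M_0=1$.

The recurrence has the independent solutions $I_{n+\nu-1}(\eta)$ and $(-1)^nK_{n+\nu-1}(\eta)$, and the second is unbounded. The limit is therefore unique, with $M_1=R(z)$. For $\im z\ge c/2$ we obtain
\begin{equation}
\av{G(z)}/L\to-i\sqrt{\rho/c}\;R(z).
\label{lim}
\end{equation}

The ratios $R_n=I_{\nu+n}(\eta)/I_{\nu+n-1}(\eta)$ satisfy
\begin{equation}
\frac1{R_n}=b_n+R_{n+1},\quad b_n=\frac{D-2iz+(c+D)n}{2\Delta}.
\label{cf}
\end{equation}
For large $n$, $R_n\sim\eta/2n$ has a positive real part. For $\im z\ge0$ we have $\re b_n\ge0$, so by descent $R=R_0$ is finite with $\re R>0$. Hence $R$ is analytic in the closed upper half-plane.

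As $z\to i\infty$, the right side of Eq.~(\ref{lim}) behaves as $\rho/z$, so no mass is lost in the limit. Convergence of the Stieltjes transforms implies that $F/L$ converges weakly, and the boundary value of Eq.~(\ref{lim}) gives Eq.~(\ref{f}).

\emph{Self-averaging.} Apply Wick's theorem as above to $\Pi_c(z,p)\Pi_c(z,p')^\dagger$. It gives two copies of Eq.~(\ref{hier}), the second complex conjugated, with levels $n$ and $n'$. Contractions between the copies join a $\psi$ in some $V_l$ to a $\psi^\dagger$ in some $V_{l'}^\dagger$. They add the term $c\,nn'w_{n-1,n'-1}$ on the whole line.

The coefficient of $pp'$ shows that $c^2\av{GG^\dagger}$ is a sum over pairs of excursions, with an additional joint step up to $(n,n')$ of weight $c\,nn'$. The average over $\varphi$ replaces $\sqrt c\,\alpha$ by $\Delta$ on $[0,L]$ and supplies the factor $\exp[-\frac D2\int(n-n')^2dx]$. Pairs that do not overlap in space have the same weight in $c^2\av{GG^\dagger}$ and in $c^2|\av G|^2$, so they cancel in the variance.

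An overlapping pair stays away from $(0,0)$ during one interval. Replace all weights by their moduli. At $(n,n')\ne(0,0)$ the decay rate is at least
\begin{equation}
(n+n')\im z+\tfrac c2\big[n(n-1)+n'(n'-1)\big].
\end{equation}
The weights of all steps entering this state add up to at most $c\,nn'+3\Delta(n+n')$. Since $2nn'\le n^2+n'^2$, the decay rate exceeds this sum by at least $\delta=\im z-c/2-3\Delta$, provided that $\delta>0$. A constant times $e^{-\delta\ell}$ is then a supersolution of the positive system. It bounds the total weight of the paths of length $\ell$ that end at a given point.

The final step must lie in $[0,L]$. The series therefore converge absolutely, and the overlapping pairs contribute $O(L)$ to both averages. Thus
\begin{equation}
\av{GG^\dagger}-|\av G|^2=O(L),\qquad \im z>c/2+3\Delta .
\end{equation}
On this open set $G(z)/L$ converges in probability to the limit (\ref{lim}). Together with $N/L\to\rho$, this implies weak convergence in probability of the empirical rapidity distribution.

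\emph{Zero temperature and the hole density.} For $D=0$, set $\tau=\rho/c$ and $\kappa=k/c$. The solution of Ref.~\cite{DeNardis} is $4\pi f=\tau\partial_\tau\ln(1+Y)$, where
\begin{equation}
Y=\frac{f}{f_h}=C\,I_{1-\nu}(\eta)I_{1+\nu}(\eta),\quad C=\frac{2\pi\tau}{\kappa\sinh2\pi\kappa}.
\end{equation}
The power series for a product of Bessel functions gives $1+Y=C\,I_{-1-\nu}I_{-1+\nu}$. Using $\eta I_{\nu-1}'=(\nu-1)I_{\nu-1}+\eta I_\nu$, we find $4\pi f=\eta\re R$, which is Eq.~(\ref{f}).

For $D>0$, let $f^0$ and $f_h^0$ denote this solution at coupling $c'=c+D$ and density $\rho c/c'$. Equation~(\ref{f}) then reads $f=(c'/c)\,\Lambda_{D/2}*f^0$. The Bethe equation $f_h=1/2\pi+\Lambda_c*f-f$ gives Eq.~(\ref{gge}) and also $f_h=P*f_h^0$. Here $P$ has the Fourier transform $c'\sinh(cy/2)/[c\sinh(c'y/2)]$, which is that of a probability density. Hence $f_h>0$, as Eq.~(\ref{gge}) requires.

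\emph{Weak coupling.} Fix $\Delta$ and $z=k>2\Delta$, and let $c,D\to0$. In Eq.~(\ref{cf}) we have $|b_n|\ge k/\Delta=s+1/s$, so by descent $|R_n|\le s<1$. With $e_n=[D+(c+D)n]/2\Delta$, Eq.~(\ref{cf}) is equivalent to
\begin{equation}
R_n-is=-isR_n\,(e_n+R_{n+1}-is).
\end{equation}
Iteration gives $|R_n-is|=O[(c+D)(n+1)]$. Inserting this bound once more yields
\begin{equation}
R_0-is=\sum_{n\ge0}s^{2n+2}e_n+O[(c+D)^2].
\end{equation}
The sum equals $\Delta(D+cs^2)/2q^2$. To leading order, $f=\rho(D+cs^2)/2\pi q^2$, and $dq/dk=k/q$ gives Eq.~(\ref{weak}).

\emph{Proof of Eq.~(\ref{cov}).} Take $D>0$ and $\varphi(0)=0$. At fixed $\varphi$ the two halves are independent and identical. The covariance is therefore the variance over $\varphi$ of $\Phi(\varphi)=\av{Q_h}_\varphi$. By Galilean invariance, adding $\lambda x$ to $\varphi$ shifts every rapidity by $\lambda$. Gaussian integration by parts in this direction gives $\E[\Phi\,\varphi(L)]=D\av{Q_{h'}}$. Since $\E\,\varphi(L)^2=DL$, the Cauchy-Schwarz inequality yields $\mathrm{Var}\,\Phi\ge D\av{Q_{h'}}^2/L$. Dividing by $L$ and taking $L\to\infty$ gives Eq.~(\ref{cov}). The result holds at all times because $Q_h$ is conserved.

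\end{document}
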